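\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

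\title[Poles of Archimedean Zeta Functions of Arrangements]{Poles of Archimedean Zeta Functions of Hyperplane Arrangements with Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi and Zuo proved that $-n/d$ is a pole of the archimedean zeta function of a central essential indecomposable arrangement with generic multiplicities. We determine all poles and their orders for generic multiplicities, and all but boundedly many of them for arbitrary multiplicities. We also show that $-n/d$ is a pole whenever no two heavy flats are nested, and that it is a pole for all positive real multiplicities exactly when the arrangement itself is generic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-constant polynomial $f\in\CC[z_1,\dots,z_n]$ and a test function $\varphi\in C_c^\infty(\CC^n)$.

\begin{definition}
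The \emph{archimedean zeta function} $Z_{f,\varphi}(s)$ is the meromorphic continuation to $\CC$ of
\[
\int_{\CC^n}|f|^{2s}\varphi\,\dd\bm z,\qquad \re s>0.
\]
We write $\ord_f(\alpha)\in\NN$ for the largest order of $-\alpha$ as a pole of $Z_{f,\varphi}$, taken over all $\varphi$. If it is positive, $-\alpha$ is called a \emph{pole of $Z_f$}.
\end{definition}

The poles are tied to the Bernstein--Sato polynomial $b_f(s)$. By \cite{Ber72},
\begin{equation}\label{eq:Loeser}
\{\text{poles of }Z_f\}\subseteq\{s_0-k\mid b_f(s_0)=0,\ k\in\NN\}.
\end{equation}
The two sides agree modulo $\ZZ$ by \cite{Bar84}. Loeser \cite{Loe85} asked whether they are equal, and Davis, L\H{o}rincz, and Yang \cite{DLY24} showed that they need not be.

Our subject is the case of hyperplane arrangements. Let $f_1,\dots,f_r$ be pairwise non-proportional nonzero linear forms on $\CC^n$, defining a central arrangement $A$, and put $E=\{1,\dots,r\}$. For $S\subseteq E$, let $W_S$ be the common zero set of the $f_i$ with $i\in S$, and let $\rk S=\codim W_S$. A set $F\subseteq E$ is a \emph{flat} if it contains every $i$ with $f_i|_{W_F}=0$. A nonempty family of nonzero linear forms is \emph{connected} if it cannot be split into two nonempty parts whose spans meet only in $0$. Connected flats are called \emph{dense}. Thus $A$ is \emph{indecomposable} if $E$ is dense, and \emph{essential} if $\rk E=n$. For flats $G\subsetneq F$, the \emph{minor} $F/G$ is the family of forms induced on $W_G/W_F$ by the $f_i$ with $i\in F\setminus G$.

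Given multiplicities $\bm a\in\NN_{>0}^r$, put $\bm f^{\bm a}=\prod f_i^{a_i}$, $\bm a(S)=\sum_{i\in S}a_i$, and $d=\bm a(E)$. A log resolution shows that the poles of $Z_{\bm f^{\bm a}}$ lie in the set of \emph{candidates}
\[
\Lambda(\bm a)=\Big\{-\frac{\rk F+k}{\bm a(F)}\ \Big|\ F\text{ dense},\ k\in\NN\Big\}.
\]
The main theorem of Shi and Zuo concerns the candidate $-n/d$. A subset of a complex manifold is called \emph{analytically open} if its complement is a closed analytic subset.

\begin{theorem}[{\cite[Theorem 1.7]{SZ24}}]\label{thm:SZ}
Let $A$ be essential and indecomposable, and let $\varphi\geq0$ with $\varphi(\bm0)>0$. Then $-n/d$ is a pole of $Z_{\bm f^{\bm a},\varphi}$ whenever $\bm a/d$ lies in a certain nonempty analytically open subset of $\{\bm b\in\CC^r\mid\bm b(E)=1\}$.
\end{theorem}

For these $\bm a$ it follows that $b_{\bm f^{\bm a}}(-n/d)=0$, as predicted by the $n/d$-conjecture of \cite{BMT11}. After further work of Xie and Yu \cite{XY25}, that conjecture and the strong monodromy conjecture for arrangements were settled by Davis and Yang \cite{DY26}; see also Wu \cite{Wu26}. The statement about poles does not follow from these results. Indeed, Davis and Yang show that $-n/d$ can fail to be a pole of $Z_{\bm f^{\bm a}}$.

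\vspace{0.5em}

Our first result extends Theorem \ref{thm:SZ} from one candidate to all of them at once, and gives the orders.

\begin{definition}
For $\alpha>0$, an \emph{$\alpha$-chain of length $l$} is a chain of flats $\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l$ such that $\alpha\,\bm a(F_i)\in\ZZ$ and $F_i/F_{i-1}$ is connected for $1\le i\le l$. The largest length of an $\alpha$-chain is denoted by $\ell_{\bm a}(\alpha)$.
\end{definition}

\begin{theorem}\label{thm:generic}
For every central arrangement there is a nonempty analytically open subset $U$ of $\Delta=\{\bm b\in\CC^r\mid \re b_i>0,\ \bm b(E)=1\}$ with the following property. If $\bm a\in\NN_{>0}^r$ and $\bm a/d\in U$, then the set of poles of $Z_{\bm f^{\bm a}}$ is exactly $\Lambda(\bm a)$, and each pole $-\alpha$ has order $\ell_{\bm a}(\alpha)$.
\end{theorem}

\begin{corollary}\label{cor:Loeser}
Loeser's question has a positive answer for central arrangements with generic multiplicities: \eqref{eq:Loeser} is an equality for $\bm f^{\bm a}$ if $\bm a/d\in U$.
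\end{corollary}

Genericity is needed only at finitely many points. The rest of Theorem \ref{thm:generic} comes from the next result, which has no hypothesis on $\bm a$.

\begin{theorem}\label{thm:all}
For every central arrangement, every $\bm a\in\NN_{>0}^r$, and every $\alpha>0$,
\[
\ord_{\bm f^{\bm a}}(\alpha)\leq\ell_{\bm a}(\alpha).
\]
Equality holds unless $\alpha\,\bm a(F)\in\{1,2,\dots,|F|-2\}$ for some dense flat $F$. In particular, the number of candidates that are not poles is bounded independently of $\bm a$.
\end{theorem}

For example, if $A$ is indecomposable and $d$ is prime, then $-j/d$ is a pole for every positive integer $j\geq r-1$.

The closest earlier result is due to L\H{o}rincz and Yang \cite{LY26}. For arbitrary $f$, they identify $\ord_f(\alpha)$ with the nilpotency index of the monodromy on nearby cycles, beyond a threshold given by the roots of $b_f$. To prove Theorem \ref{thm:all}, we compute this index for arrangements and combine their theorem with a small extension of a theorem of Bath \cite{Bat22}. A bound independent of $\bm a$ exists for nonlinear $f_i$ too (Proposition \ref{prop:nonlinear}). For the polar locus in several variables, up to integer translation, see \cite{BSZ25}.

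\vspace{0.5em}

When $r\geq n+2$, the candidate $-n/d$ is among the values that Theorem \ref{thm:all} leaves undecided. We treat it by a different method, which also allows real multiplicities $\bm a\in\RR_{>0}^r$, with $|\bm f^{\bm a}|^{2s}=\prod|f_i|^{2a_is}$. Call a dense flat $F\neq E$ \emph{heavy} if
\[
e(F):=\frac nd\,\bm a(F)-\rk F\geq0.
\]

\begin{theorem}\label{thm:heavy}
Let $A$ be essential and indecomposable, $n\geq2$, and $\bm a\in\RR_{>0}^r$. Suppose that no heavy flat contains another. Then, for every $\varphi$ with $\varphi(\bm0)\neq0$, the function $Z_{\bm f^{\bm a},\varphi}$ has a pole at $-n/d$ of order exactly
\[
1+\#\{F\text{ heavy}\mid e(F)\in\ZZ\}.
\]
The leading Laurent coefficient is $\varphi(\bm0)$ times a real number of sign $\prod_{F\text{ heavy}}(-1)^{\lceil e(F)\rceil}$.
\end{theorem}

The hypothesis is automatic for $n=2$, where we recover \cite[Theorem 1.10]{SZ24}. It is also automatic for reduced arrangements in $\CC^3$. In any dimension, it holds for all $\bm a$ if $A$ is \emph{generic}, meaning that any $n$ of the $f_i$ are linearly independent. Generic arrangements turn out to be the only ones that need no condition on the multiplicities.

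\begin{theorem}\label{thm:iff}
Let $A$ be essential and indecomposable, $n\geq2$. The following are equivalent.

\noindent(1) $A$ is generic.

\noindent(2) For every $\bm a\in\RR_{>0}^r$, all elements of $\Lambda(\bm a)$ are poles of $Z_{\bm f^{\bm a}}$.

\noindent(3) For every $\bm a\in\RR_{>0}^r$, $-n/d$ is a pole of $Z_{\bm f^{\bm a}}$.

\noindent If $A$ is not generic, the set of $\bm a$ for which $-n/d$ is not a pole contains a smooth piece of a real-analytic hypersurface in $\RR_{>0}^r$.
\end{theorem}

\begin{remark}
(1) None of the values $1,\dots,|F|-2$ can be omitted from Theorem \ref{thm:all}. For the reduced generic arrangement with $r=n+1$ and $\alpha=i/r$, $1\leq i\leq r-2$, we have $\ell_{\bm a}(\alpha)=1$, but $-\alpha$ is not a candidate.

\noindent(2) No combinatorial formula can cover all the remaining values. Example \ref{ex:five} gives arrangements with the same intersection lattice and the same integer multiplicities, such that $-n/d$ is a pole for one and not for another.
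\end{remark}

We do not claim that the hypersurface in Theorem \ref{thm:iff} contains integer points. We also do not know the answer to the following question, whose motivic analogue has a positive answer by \cite{BSZ24}.

\begin{question}
For a fixed essential indecomposable $A$, do the $\bm a\in\NN_{>0}^r$ for which $-n/d$ is not a pole of $Z_{\bm f^{\bm a}}$ lie in finitely many hyperplanes?
\end{question}

Section \ref{sec:pre} collects background. Theorem \ref{thm:all}, Theorem \ref{thm:generic}, and Corollary \ref{cor:Loeser} are proved in Section \ref{sec:all}. Theorems \ref{thm:heavy} and \ref{thm:iff} are proved in Section \ref{sec:nd}, which is elementary and independent of Section \ref{sec:all}.

\begin{notation}
(1) Tuples are in boldface, $\bm u(S)=\sum_{i\in S}u_i$, and $\bm1=(1,\dots,1)$. (2) $0\in\NN$. (3) $\dd\bm z$ is Lebesgue measure and $\delta_{\bm0}$ is the Dirac distribution at the origin. (4) $A_n$ is the Weyl algebra. (5) $\gamma(w)=\Gamma(1-w)/\Gamma(w)$.
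\end{notation}

\section{Preliminary}\label{sec:pre}

\subsection{Hyperplane arrangement}

We use the following facts about matroids, see \cite{Oxl11}. Every $S\subseteq E$ is the disjoint union of its maximal connected subsets, called \emph{components}, and their spans form a direct sum. The components of a flat are dense flats. The smallest flat $\overline S$ containing a connected set $S$ is dense. Two connected sets that meet have connected union. The function $\rk$ is submodular.

Suppose that $A$ is essential and indecomposable. Then
\begin{equation}\label{eq:conn}
\rk S+\rk(E\setminus S)>n\qquad(\varnothing\neq S\subsetneq E).
\end{equation}
Hence a basis extending a basis of $E\setminus S$ has fewer than $\rk S$ elements in $S$. The average $\bm u^*$ of the indicator vectors of all bases therefore satisfies
\begin{equation}\label{eq:star}
u_i^*>0,\qquad\bm u^*(E)=n,\qquad\bm u^*(S)<\rk S\quad(\varnothing\neq S\subsetneq E).
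\end{equation}
This point plays the role of the good tuple in \cite{SZ24}.

The subspaces $W_F$ with $F\neq\varnothing$ are the \emph{edges} of $A$. Blowing up either all edges or only the dense ones, in order of increasing dimension, gives a log resolution \cite{DP95,STV95}. Its boundary divisors are indexed by the nonempty flats or by the dense flats, respectively. Along the divisor of $F$, the Jacobian has order $\rk F-1$. A nonzero linear form has order $1$ there if it vanishes on $W_F$, and order $0$ otherwise.

\begin{lemma}\label{lem:conv}
Let $g_i$ be finitely many nonzero linear forms on a Hermitian space $V$, and let $\pi_j$ be finitely many linear maps from $V$ to Hermitian spaces. Let $v_i\in\RR$ and $e_j\geq0$. Then $\prod|g_i|^{-2v_i}\prod\|\pi_j(\cdot)\|^{2e_j}$ is integrable on the unit sphere, provided that
\[
\sum_{g_i|_L=0}v_i-\codim L<\sum_{\pi_j|_L=0}e_j
\]
for every nonzero edge $L$ of $\{\prod g_i=0\}$. If there are no $\pi_j$, it suffices to test dense edges.
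\end{lemma}

\begin{proof}
By homogeneity, we need local integrability away from the origin. Pull back to the appropriate resolution, and let $x_L$ be a local equation of the divisor of $L$. If $\pi_j|_L=0$, every coordinate of $\pi_j$ is divisible by $x_L$. So the hypothesis bounds the density locally by a constant times $\prod|x_L|^{2c_L-2}$ with all $c_L>0$.
\end{proof}

\subsection{Archimedean zeta function}

As in \cite{SZ24}, we let the exponents vary. Put
\[
T(\bm u)=\prod_{i=1}^r|f_i|^{-2u_i},\qquad
\widetilde T(\bm u)=T(\bm u)\Big/\prod_{F\text{ dense}}\Gamma\big(\rk F-\bm u(F)\big).
\]
In a chart of the resolution by dense edges, $T(\bm u)\,\dd\bm z$ has density $\prod|x_F|^{2(\rk F-\bm u(F))-2}$ times a smooth function that is entire in $\bm u$. The distribution $|x|^{2c-2}/\Gamma(c)$ on $\CC$ is entire in $c$. Hence $\widetilde T$ extends to an entire distribution-valued function on $\CC^r$. For $\bm a\in\RR_{>0}^r$ we get
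\begin{equation}\label{eq:factor}
Z_{\bm f^{\bm a},\varphi}(s)=\langle\widetilde T(-s\bm a),\varphi\rangle\prod_{F\text{ dense}}\Gamma\big(\rk F+\bm a(F)s\big).
\end{equation}
In particular all poles lie in $\Lambda(\bm a)$.

\begin{lemma}\label{lem:Phi}
Let $A$ be essential and indecomposable, and let $H=\{\bm u\in\CC^r\mid\bm u(E)=n\}$. There is an entire function $\Phi\not\equiv0$ on $H$, real at real points, such that $\widetilde T(\bm u)=\Phi(\bm u)\delta_{\bm0}$ on $H$. Put
\[
R(\bm u)=\Phi(\bm u)\prod_{F\neq E\text{ dense}}\Gamma\big(\rk F-\bm u(F)\big).
\]
If $\re\bm u(F)<\rk F$ for all dense $F\neq E$, then $R(\bm u)$ is the convergent integral $\frac12\int_{S^{2n-1}}\prod|f_i|^{-2u_i}$. In particular, $\Phi>0$ at the real points of this region.
\end{lemma}

\begin{proof}
The region is open in $H$, and nonempty by \eqref{eq:star}. The integral converges there by Lemma \ref{lem:conv}. Polar coordinates show that on this region $(n-\bm u(E))T(\bm u)$ restricts to $\frac12\int_{S^{2n-1}}\prod|f_i|^{-2u_i}$ times $\delta_{\bm0}$. The rest follows by analytic continuation along $H$.
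\end{proof}

For a dense flat $F$ of any central arrangement, let $H_F$ and $\Phi_F$ be the corresponding objects for the forms $f_i$, $i\in F$, on $\CC^n/W_F$.

\begin{lemma}\label{lem:shift}
Let $\bm a\in\RR_{>0}^r$, let $F$ be dense, and let $\bm m\in\NN^F$. If $\alpha\bm a|_F-\bm m$ lies in $H_F$ and is not a zero of $\Phi_F$, then $-\alpha$ is a pole of $Z_{\bm f^{\bm a}}$.
\end{lemma}

\begin{proof}
On $\CC^n/W_F$, the product of $\prod_{i\in F}|f_i|^{2a_is}$ with the smooth function $|\bm f^{\bm m}|^2$ is $T(-s\bm a|_F-\bm m)$. At $s=-\alpha$, the corresponding $\widetilde T$ is a nonzero multiple of $\delta_{\bm0}$, and the Gamma factor of $F$ has a pole. Since $\Gamma$ has no zeros, $\prod_{i\in F}|f_i|^{2a_is}$ has a pole at $-\alpha$ on every neighborhood of the origin. Near a general point of $W_F$, the other factors of $|\bm f^{\bm a}|^{2s}$ are smooth, nowhere zero, and entire in $s$, so they do not remove the pole.
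\end{proof}

\subsection{Pole orders and weights}

Let $f$ be any non-constant polynomial and $\alpha\in\QQ_{>0}$. Let $j$ be the inclusion of $\{f\neq0\}$ in $\CC^n$, and let $\mathcal L$ be the rank one local system defined by $f^{-\alpha}$. It is a summand of the direct image of the constant sheaf under a finite \'etale cover. So it is pure of weight $0$, and $Rj_*\mathcal L[n]$ has a weight filtration by \cite{Sai90}. Let $\nu_f(\alpha)$ be the nilpotency index of the logarithm of the unipotent part of the monodromy on the $e^{-2\pi\sqrt{-1}\alpha}$-part of the nearby cycles of $f$. It is $0$ if that part vanishes.

\begin{theorem}[{\cite[\S1.3.2 and Proposition 5.19]{LY26}}]\label{thm:LY}
(1) $\ord_f(\alpha)\leq\nu_f(\alpha)$, and $\ord_f(\alpha+k)=\nu_f(\alpha)$ for all large integers $k$.

\noindent(2) The highest weight of $Rj_*\mathcal L[n]$ is $n+\nu_f(\alpha)$.
\end{theorem}

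\begin{remark}\label{rem:stalk}
Upper bounds on weights can be tested on stalks \cite[\S\S4.5--4.6]{Sai90}. Thus $\nu_f(\alpha)$ is the least $w$ such that $(R^kj_*\mathcal L)_x$ has weights $\leq k+w$ for all $k$ and all $x\in\CC^n$.
\end{remark}

\section{Poles and their orders}\label{sec:all}

\subsection{Generation and the order of a pole}

We begin with two statements about arbitrary polynomials.

\begin{lemma}\label{lem:gen}
Let $\alpha\in\QQ_{>0}$. If $f^{-\alpha}$ generates the $A_n$-module $\CC[\bm z,f^{-1}]f^{-\alpha}$, then $\ord_f(\alpha)=\nu_f(\alpha)$.
\end{lemma}

\begin{proof}
Put $\mathcal N=\CC[\bm z,f^{-1},s]f^s$. The hypothesis says that $\mathcal N=A_n[s]f^s+(s+\alpha)\mathcal N$. Iterating, for each $k\in\NN$ we can write
\[
f^{s-k}=Pf^s+(s+\alpha)^nw,\qquad P\in A_n[s],\ w\in\mathcal N.
\]
For $w,w'\in\mathcal N$, the product $w\overline{w'}$, where conjugation fixes $s$, continues to a meromorphic family of distributions. Its poles have order at most $n$, as one sees on a log resolution. Hence $|f|^{2(s-k)}-P\overline P|f|^{2s}$ is holomorphic at $-\alpha$, and $\ord_f(\alpha+k)\leq\ord_f(\alpha)$. Now apply Theorem \ref{thm:LY}(1).
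\end{proof}

\begin{proposition}\label{prop:nonlinear}
For any non-constant polynomials $f_1,\dots,f_r$ there is a constant $C$ such that, for each $\bm a\in\NN_{>0}^r$, the equality $\ord_{\bm f^{\bm a}}(\alpha)=\nu_{\bm f^{\bm a}}(\alpha)$ fails for at most $C$ values $\alpha\in\QQ_{>0}$.
\end{proposition}

\begin{proof}
By \cite{Sab87,Gyo93}, there is a relation $b(\bm s)\bm f^{\bm s}\in A_n[\bm s]\bm f^{\bm s+\bm1}$ in which $b$ is a product of factors $L(\bm s)+c$. Here $c\in\QQ_{>0}$ and $L\neq0$ is a linear form with coefficients in $\NN$. Lemma \ref{lem:gen} applies if $b(-\alpha\bm a-k\bm1)\neq0$ for all integers $k\geq1$. Otherwise $\alpha L(\bm a)=c-kL(\bm1)$ for some factor and some $k$. This forces $k<c$, and the factor and $k$ determine $\alpha$.
\end{proof}

We return to central arrangements. Bath \cite[Theorem 1.8]{Bat22} proved the next statement under the same condition on \emph{all} nonempty flats. We follow his induction and check that dense flats suffice. The main input is his bound \cite[Theorem 1.7]{Bat22}: if $A$ is essential, the modules $\Omega^p(\log A)$ of logarithmic forms, graded by $\deg z_i=\deg\dd z_i=1$, have Castelnuovo--Mumford regularity at most $0$.

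\begin{proposition}\label{prop:Bath}
Let $\bm\lambda\in\CC^r$ satisfy $\bm\lambda(F)\notin\ZZ_{\geq\min\{2,\rk F\}}$ for every dense flat $F$. Then $\bm f^{\bm\lambda-\bm1}$ generates the $A_n$-module $\mathcal M=\CC[\bm z,(f_1\cdots f_r)^{-1}]\bm f^{\bm\lambda}$.
\end{proposition}

\begin{proof}
Let $\nabla=\dd+\sum\lambda_i\frac{\dd f_i}{f_i}\wedge$. We prove the proposition together with the assertion that
\begin{equation}\label{eq:LCT}
(\Omega^\bullet(\log A),\nabla)\hookrightarrow(\Omega^\bullet(*A),\nabla)\quad\text{is a quasi-isomorphism.}
\end{equation}
Contraction $\iota$ with the Euler field satisfies $\nabla\iota+\iota\nabla=l+\bm\lambda(E)$ on forms of degree $l$. So both complexes may be replaced by their parts of degree $l=-\bm\lambda(E)$, which are zero if $l\notin\ZZ$. The same holds for the complexes of analytic germs at $\bm0$. Thus \eqref{eq:LCT} for global algebraic forms is equivalent to \eqref{eq:LCT} for such germs.

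We use induction on $n$, the case $n=1$ being immediate. If $A$ is decomposable or not essential, the complexes and $\mathcal M$ are tensor products of the same objects in smaller dimensions, and both assertions follow. So let $A$ be essential and indecomposable, with $n\geq2$.

\vspace{0.3em}
\noindent\textit{Step 1: Proof of \eqref{eq:LCT}.}
We may assume $l\in\ZZ$. Then $l\geq-1$, because $E$ is dense. Let $\mathcal K^p$ be the coherent sheaf on $\PP^{n-1}$ associated with $\Omega^p(\log A)(l)$. As $\Omega^p(\log A)$ is reflexive, the degree $l$ part of \eqref{eq:LCT} is obtained from $\mathcal K^\bullet\hookrightarrow\mathcal K^\bullet(*A)$ by taking global sections. For $k\geq1$, the regularity bound gives
\[
H^k(\PP^{n-1},\mathcal K^p)=H^{k+1}_{\mathfrak m}(\Omega^p(\log A))_l=0,
\]
where $\mathfrak m=(z_1,\dots,z_n)$. The sheaves $\mathcal K^p(*A)$ have no higher cohomology either, since the projective complement is affine. By GAGA it suffices to show that $\mathcal K^\bullet\hookrightarrow\mathcal K^\bullet(*A)$ is a quasi-isomorphism on analytic stalks.

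On the chart $z_1\neq0$, write a section as $z_1^l(\eta+\frac{\dd z_1}{z_1}\wedge\eta')$, with $\eta,\eta'$ forms in the variables $z_k/z_1$. Since $l+\bm\lambda(E)=0$, our inclusion becomes the direct sum of the inclusion for the dehomogenized arrangement and its shift. Near any point, that arrangement is the central arrangement in dimension $n-1$ given by a proper flat. The other $f_i$ are units there and only change $\nabla$ by a conjugation. So the induction hypothesis applies. The other charts are alike.

\vspace{0.3em}
\noindent\textit{Step 2: Generation.}
Let $Q=\mathcal M/A_n\bm f^{\bm\lambda-\bm1}$. The hyperplanes through a point $x\neq\bm0$ form a non-essential arrangement, for which the proposition is known. Conjugating by the powers of the remaining $f_i$, we see that $Q$ vanishes near $x$. By Kashiwara's equivalence, $Q$ is a direct sum of copies of $\CC[\partial_1,\dots,\partial_n]$. On the other hand, \eqref{eq:LCT} in degree $n$ gives $\mathcal M=\CC[\bm z]\bm f^{\bm\lambda-\bm1}+\sum_k\partial_k\mathcal M$. Hence $Q=\sum_k\partial_kQ$, and so $Q=0$.
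\end{proof}

\subsection{The nilpotency index}

\begin{proposition}\label{prop:nil}
For a central arrangement, $\bm a\in\NN_{>0}^r$, and $\alpha\in\QQ_{>0}$, we have $\nu_{\bm f^{\bm a}}(\alpha)=\ell_{\bm a}(\alpha)$.
\end{proposition}

\begin{proof}
Put $\bm u=\alpha\bm a$. For a minor $M=F/G$, let $X(M)\subseteq W_G/W_F$ be the complement of its hyperplanes, $\PP X(M)$ its projectivization, and $\rk M=\dim X(M)$. We also write $\mathcal L$ for the local system on $X(M)$ defined by $\prod_{i\in F\setminus G}f_i^{-u_i}$. It descends to $\PP X(M)$ when $\bm u(F\setminus G)\in\ZZ$. We use Remark \ref{rem:stalk}.

\vspace{0.3em}
\noindent\textit{Step 1: Upper bound.}
Let $\mu:Y\to\CC^n$ be the resolution by all edges, and let $\tilde\jmath$ be the inclusion of the complement of $A$ in $Y$. Fix $x\in\CC^n$ and put $F=\{i\mid f_i(x)=0\}$. Then $(Rj_*\mathcal L)_x=R\Gamma(\mu^{-1}(x),R\tilde\jmath_*\mathcal L)$. By \cite{DP95}, the compact fiber $\mu^{-1}(x)$ has one stratum
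\[
\Sigma\simeq\prod_{i=1}^l\PP X(F_i/F_{i-1})
\]
for each chain of flats $\varnothing=F_0\subsetneq\dots\subsetneq F_l=F$. This stratum lies exactly on the divisors of $F_1,\dots,F_l$. It suffices to show that each $R\Gamma_c(\Sigma,R\tilde\jmath_*\mathcal L)$ has weights $\leq\ell_{\bm a}(\alpha)$.

The sheaf $R^q\tilde\jmath_*\mathcal L|_\Sigma$ is zero unless all $\bm u(F_i)$ are integers. In that case it is a sum of $\binom lq$ copies of $(\mathcal L\boxtimes\dots\boxtimes\mathcal L)(-q)$, so our complex has weights $\leq l$. Suppose a component $C$ of some $F_i/F_{i-1}$ has $\bm u(C)\notin\ZZ$. Then this minor has at least two components, and scaling the forms in $C$ splits off a factor $\CC^*$ of $\Sigma$ with nontrivial monodromy. The complex is then zero. If there is no such $C$, adding the components of each minor one at a time refines the chain to an $\alpha$-chain. Hence $l\leq\ell_{\bm a}(\alpha)$.

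\vspace{0.3em}
\noindent\textit{Step 2: A surjection.}
Put $h(M)=H^{\rk M}(X(M),\mathcal L)$, and abbreviate $F/\varnothing$ to $F$. Let $\varnothing\neq G\subsetneq F$ be flats with $\bm u(G)\in\ZZ$. We claim that there is a surjection, compatible with weights,
\begin{equation}\label{eq:surj}
h(F)\twoheadrightarrow h(G)\otimes h(F/G).
\end{equation}
Choose coordinates $(\bm x,\bm y)$ on $\CC^n/W_F$ such that $\bm x$ is a basis of the span of the $f_i$, $i\in G$. Consider the smooth affine variety
\[
\mathcal X=\{(\bm x,\bm y,t)\mid f_i(\bm x)\neq0\text{ for }i\in G,\ f_i(t\bm x,\bm y)\neq0\text{ for }i\in F\setminus G\}
\]
of dimension $k=\rk F+1$. The displayed functions and the exponents $-u_i$ define a local system on it. The divisor $\mathcal X_0=\{t=0\}$ is $X(G)\times X(F/G)$. Its complement is isomorphic to $X(F)\times\CC^*$, with trivial monodromy along $\CC^*$ because $\bm u(G)\in\ZZ$. In the Gysin sequence with these coefficients,
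\[
H^k(\mathcal X\setminus\mathcal X_0)\to H^{k-1}(\mathcal X_0)(-1)\to H^{k+1}(\mathcal X),
\]
the last term vanishes since $\mathcal X$ is affine. The K\"unneth formula now gives \eqref{eq:surj}.

\vspace{0.3em}
\noindent\textit{Step 3: Lower bound.}
Take an $\alpha$-chain of length $l\geq1$, and put $M_i=F_i/F_{i-1}$. Since $X(M_i)\simeq\PP X(M_i)\times\CC^*$,
\[
h(M_i)=H^{\rk M_i-1}(\PP X(M_i),\mathcal L)(-1).
\]
As $\PP X(M_i)$ is smooth, this space has weights $\geq\rk M_i+1$. It is also nonzero. Indeed, a general rank one local system on $\PP X(M_i)$ has cohomology only in the top degree, and $\chi(\PP X(M_i))\neq0$ because $M_i$ is connected; see \cite{STV95} for both facts. Rank one local systems on $\PP X(M_i)$ form a connected torus, so by semicontinuity all of them have nonzero top cohomology.

Iterating \eqref{eq:surj}, we find that $h(F_l)$ has a weight $\geq\rk F_l+l$. By homogeneity, $h(F_l)$ is the stalk of $R^{\rk F_l}j_*\mathcal L$ at a general point of $W_{F_l}$. Hence $\nu_{\bm f^{\bm a}}(\alpha)\geq l$.
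\end{proof}

\subsection{Arbitrary and generic multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Both sides are $0$ for irrational $\alpha$, so let $\alpha\in\QQ_{>0}$. The inequality follows from Theorem \ref{thm:LY}(1) and Proposition \ref{prop:nil}. Suppose that $\alpha\bm a(F)\notin\{1,\dots,|F|-2\}$ for all dense $F$, and put $\bm\lambda=\bm1-\alpha\bm a$. Then $\lambda_i<1$ for all $i$, and $\bm\lambda(F)=|F|-\alpha\bm a(F)\notin\ZZ_{\geq2}$ for all dense $F$. Proposition \ref{prop:Bath} and Lemma \ref{lem:gen} give equality.

A candidate $-\alpha$ has $\ell_{\bm a}(\alpha)\geq1$. So at most $\sum_{F\text{ dense}}\max\{|F|-2,0\}$ candidates are not poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
There are finitely many pairs $(F,i)$ with $F$ dense and $1\leq i\leq|F|-2$. For each of them, remove from $\Delta$ the sets
\[
\{i\,\bm b(F')=l\,\bm b(F)\},\qquad F'\neq F\text{ dense},\ l\in\NN_{>0}.
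\]
These are proper analytic subsets. They form a locally finite family, because $\bm b(F)\neq0$ on $\Delta$. If $i\geq\rk F$, fix $\bm m\in\NN^F$ with sum $i-\rk F$, and remove also the zeros of
\[
\bm b\mapsto\Phi_F\Big(\frac{i\,\bm b|_F}{\bm b(F)}-\bm m\Big).
\]
This function is not identically zero, since its argument fills an open subset of $H_F$. Let $U$ be what remains. It is nonempty and analytically open.

Let $\bm a/d\in U$ and $-\alpha\in\Lambda(\bm a)$. We must show that $\ord_{\bm f^{\bm a}}(\alpha)=\ell_{\bm a}(\alpha)$. By Theorem \ref{thm:all} we may assume that $\alpha\bm a(F)=i$ for one of our pairs. Then $F$ is the only dense flat with $\alpha\bm a(F)\in\ZZ$. As $-\alpha$ is a candidate, $i\geq\rk F$, and Lemma \ref{lem:shift} gives $\ord_{\bm f^{\bm a}}(\alpha)\geq1$.

It remains to see that $\ell_{\bm a}(\alpha)=1$. An $\alpha$-chain of length $2$ would have $F_1=F$. Since $F_2/F_1$ is connected, $F_2$ would be dense or would have exactly two components, one of them $F$. Either case gives a second dense flat $F'$ with $\alpha\bm a(F')\in\ZZ$, which is impossible.
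\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Loeser}]
By \cite{Lic89}, every root of $b_f$ has the form $-(\kappa+1+k)/N$ with $k\in\NN$, where $N>0$ and $\kappa$ are the orders of $f$ and of the Jacobian along some divisor of a given log resolution. Using the resolution by dense edges, we see that the right side of \eqref{eq:Loeser} is contained in $\Lambda(\bm a)$. By Theorem \ref{thm:generic}, this is the left side.
\end{proof}

\section{The pole \texorpdfstring{$-n/d$}{-n/d}}\label{sec:nd}

In this section $A$ is essential and indecomposable, and $n\geq2$. We use $H$, $\Phi$, and $R$ from Lemma \ref{lem:Phi}. For $\bm u\in H$ and $S\subseteq E$, put $e_{\bm u}(S)=\bm u(S)-\rk S$.

\subsection{Positivity}

Let $\bm a$ be as in Theorem \ref{thm:heavy}, with heavy flats $F_1,\dots,F_h$. Put $\bm u^0=n\bm a/d$ and $e=e_{\bm u^0}$. Our goal is the following.

\begin{proposition}\label{prop:pos}
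$\Phi(\bm u^0)>0$.
\end{proposition}

The integral for $R$ diverges at $\bm u^0$ as soon as $h\geq1$. We will trade it for an integral of a positive function over a space of linear relations among the $f_i$, and show that the new integral converges. Two lemmas prepare this.

\begin{lemma}\label{lem:structure}
(1) If $S\neq E$ is connected and is contained in no $F_j$, then $e(S)<0$.

\noindent(2) $G=F_1\cup\dots\cup F_h$ is a proper flat, and its components are $F_1,\dots,F_h$.
\end{lemma}

To state the second lemma, we recall a consequence of Tonelli's theorem. If $\RR_{>0}$ acts on a space and preserves a measure, then $\int\chi$ takes the same value for all $\chi\geq0$ whose integral against $\dd\rho/\rho$ along almost every orbit is $1$. Call such a $\chi$ a \emph{cutoff}. If $g:\CC^p\to[0,\infty]$ is measurable and $g(c\bm x)=|c|^{-2p}g(\bm x)$ for $c\in\CC^*$, we put
\[
\oint_{\CC^p}g=\int_{\CC^p}g\chi\,\dd\bm x,
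\]
where $\chi$ is a cutoff for the action $\bm x\mapsto\sqrt\rho\,\bm x$. Taking $\chi$ to depend only on $\|\bm x\|$, or only on $|x_1|$, gives
\begin{equation}\label{eq:oint}
\oint_{\CC^p}g=\frac12\int_{S^{2p-1}}g=\pi\int_{\CC^{p-1}}g(1,\bm x')\,\dd\bm x'.
\end{equation}

The next lemma is a version over $\CC$ of the classical duality for hypergeometric integrals, cf.\ \cite{GG86}. Its proof uses Schwinger parameters, as one does for dual Feynman graphs.

\begin{lemma}\label{lem:dual}
Let $C$ be a complex $q\times p$ matrix with $p,q\geq1$, and let $\bm w\in(0,1)^{p+q}$ have sum $p$. Define $p+q$ linear forms on $\CC^p$ by $\bm g(\bm x)=(\bm x,C\bm x)$, and on $\CC^q$ by $\bm g^\vee(\bm\xi)=(-C^t\bm\xi,\bm\xi)$. Then, in $(0,\infty]$,
\[
\oint_{\CC^p}\prod_k|g_k|^{-2w_k}=\pi^{p-q}\prod_k\gamma(w_k)\oint_{\CC^q}\prod_k|g_k^\vee|^{2w_k-2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
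The function $e$ is supermodular and additive over components. Since all $u_i^0>0$, we have $e(S)\leq e(\overline S)$, with equality only if $S=\overline S$. Also $e(E)=0$.

(1) If $\overline S=E$, then $e(S)<e(E)=0$. Otherwise $\overline S$ is a proper dense flat that is not heavy, so $e(S)\leq e(\overline S)<0$.

(2) By (1), a connected set containing two of the $F_j$ has $e\leq0$. Suppose that $F_i\cap F_j\neq\varnothing$ with $i\neq j$. The components of this intersection are dense flats strictly inside $F_i$, so $e(F_i\cap F_j)<0$. Supermodularity gives $e(F_i\cup F_j)>0$. This is impossible, since $F_i\cup F_j$ is connected. So the $F_j$ are disjoint.

Let $K$ be a component of $\overline G$, and let $G'$ be the union of the $F_j$ inside $K$. Then $K=\overline{G'}$ and
\[
e(K)\geq e(G')\geq\sum_{F_j\subseteq K}e(F_j)\geq0.
\]
Suppose that $K$ contains at least two of the $F_j$. If $K\neq G'$, the first inequality is strict. If $K=G'$, the second is strict because $K$ is connected. Either way $e(K)>0$, a contradiction. So every component of $\overline G$ is one of the $F_j$. Finally $G\neq E$, since $E$ is connected and is not heavy.
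\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
On $\RR_{>0}^{p+q}\times\CC^p$ consider the measure
\[
\bm t^{\bm w}\exp\Big(-\sum_kt_k|g_k(\bm x)|^2\Big)\frac{\dd\bm t}{\bm t}\,\dd\bm x,\qquad\frac{\dd\bm t}{\bm t}=\prod_k\frac{\dd t_k}{t_k}.
\]
It is invariant under $(\bm t,\bm x)\mapsto(\bm t/\rho,\sqrt\rho\,\bm x)$. Integrate a cutoff $\chi(\bm x)$, starting with the variables $\bm t$. Then integrate a cutoff $\psi(\bm t)$, starting with the Gaussian integral in $\bm x$. Comparing the results gives
\begin{equation}\label{eq:Schwinger}
\prod_k\Gamma(w_k)\oint_{\CC^p}\prod_k|g_k|^{-2w_k}=\pi^p\int\psi(\bm t)\frac{\bm t^{\bm w}}{D(\bm t)}\frac{\dd\bm t}{\bm t}.
\end{equation}
Here $D(\bm t)=\det(T_1+C^*T_2C)$, where $T_1$ and $T_2$ are the diagonal matrices formed from the first $p$ and the last $q$ entries of $\bm t$. The same formula holds for $\bm g^\vee$ and $\bm1-\bm w$, with $\pi^q$ and $D^\vee(\bm t)=\det(T_2+CT_1C^*)$. From $\det(1+XY)=\det(1+YX)$ we get $D^\vee(\bm t^{-1})=D(\bm t)/\prod t_k$. So the substitution $\bm t\mapsto\bm t^{-1}$, which takes cutoffs to cutoffs, turns the dual $\bm t$-integral into the one in \eqref{eq:Schwinger}.
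\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Put $N=E\setminus G$. Choose a basis $B\subseteq E$ containing a basis of each $F_j$, and use the $f_b$, $b\in B$, as coordinates. Then
\[
\CC^n=V_1\oplus\dots\oplus V_h\oplus\CC^{B\cap N},
\]
where $\dim V_j=\rk F_j$ and the forms in $F_j$ depend only on $V_j$. Let $S_j$ be the unit sphere of $V_j$. For $\bm\xi\in\CC^N$ put $f_{\bm\xi}=\sum_{i\in N}\xi_if_i$, and let
\[
\Xi=\{\bm\xi\in\CC^N\mid f_{\bm\xi}|_{W_G}=0\}.
\]
The $\xi_i$ with $i\in N\setminus B$ are coordinates on $\Xi$. Let $S_\Xi$ be the unit sphere in these coordinates. The set $B\cap N$ is nonempty since $G$ is a proper flat, and $N\setminus B$ is nonempty by \eqref{eq:conn}. Define
\[
J(\bm u)=\int_{S_\Xi\times S_1\times\dots\times S_h}\ \prod_{i\in N}|\xi_i|^{2u_i-2}\prod_{j=1}^h\Big(|f_{\bm\xi}(\theta_j)|^{2e_{\bm u}(F_j)}\prod_{i\in F_j}|f_i(\theta_j)|^{-2u_i}\Big)\,\dd\bm\xi\,\dd\bm\theta.
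\]

\vspace{0.3em}
\noindent\textit{Step 1: An identity in the region of convergence.}
Let $\bm u\in H\cap\RR_{>0}^r$ satisfy
\begin{equation}\label{eq:region}
e_{\bm u}(S)<0\quad(\varnothing\neq S\subsetneq E),\qquad e_{\bm u}(F_j)>-1\quad(1\leq j\leq h).
\end{equation}
Such a point $\bm u^1$ exists: move the indicator vector of $B$ slightly towards the point $\bm u^*$ of \eqref{eq:star}. We have $R(\bm u)=\oint\prod|f_i|^{-2u_i}$. Choose a cutoff that depends only on one coordinate in $B\cap N$, and use on each $V_j$ the formula
\[
\int_{V_j}g=\frac1{2\pi}\int_{S_j}\int_{\CC}g(x_j\theta_j)\,|x_j|^{2\rk F_j-2}\,\dd x_j\,\dd\theta_j.
\]
With $p=h+|B\cap N|$, this shows that $R(\bm u)$ is a positive constant times
\[
\int_{\prod S_j}\prod_j\prod_{i\in F_j}|f_i(\theta_j)|^{-2u_i}\bigg(\oint_{(\bm x,\bm y)\in\CC^p}\prod_j|x_j|^{-2(1+e_{\bm u}(F_j))}\prod_{i\in N}\Big|f_i\Big(\sum_jx_j\theta_j+\bm y\Big)\Big|^{-2u_i}\bigg)\dd\bm\theta.
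\]
The exponents $1+e_{\bm u}(F_j)$ and $u_i$, $i\in N$, lie in $(0,1)$ and have sum $p$. So Lemma \ref{lem:dual} applies to the inner integral, with the rows of $C$ indexed by $N\setminus B$. The dual forms live on $\Xi$. They are $-f_{\bm\xi}(\theta_j)$ for $1\leq j\leq h$, and $\xi_i$ for $i\in N$. Hence
\[
R(\bm u)=c\prod_j\gamma\big(1+e_{\bm u}(F_j)\big)\prod_{i\in N}\gamma(u_i)\,J(\bm u),
\]
where $c>0$ does not depend on $\bm u$. Cancelling the factors $\Gamma(-e_{\bm u}(F_j))$, we obtain
\begin{equation}\label{eq:PhiJ}
\Phi(\bm u)\prod_j\Gamma\big(1+e_{\bm u}(F_j)\big)\prod_{F}\Gamma\big(-e_{\bm u}(F)\big)=c\prod_{i\in N}\gamma(u_i)\,J(\bm u),
\end{equation}
where $F$ runs over the dense flats other than $E,F_1,\dots,F_h$. In particular $J(\bm u^1)<\infty$. All exponents in $J(\bm u^1)$ are negative, so the functions $\xi_i$ and $f_{\bm\xi}(\theta_j)$ are nonzero almost everywhere.

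\vspace{0.3em}
\noindent\textit{Step 2: $J(\bm u^0)$ is finite.}
Let $\pi_j(\bm\xi)=f_{\bm\xi}|_{V_j}$. Since $e(F_j)\geq0$, we have $|f_{\bm\xi}(\theta_j)|^{2e(F_j)}\leq\|\pi_j(\bm\xi)\|^{2e(F_j)}$. No dense flat strictly inside $F_j$ is heavy, so $\prod_{i\in F_j}|f_i|^{-2u^0_i}$ is integrable on $S_j$ by Lemma \ref{lem:conv}. It remains to check that Lemma \ref{lem:conv} applies to
\[
\prod_{i\in N}|\xi_i|^{-2(1-u_i^0)}\prod_j\|\pi_j(\bm\xi)\|^{2e(F_j)}\qquad\text{on }S_\Xi.
\]
Let $L$ be a nonzero edge of the arrangement $\{\prod\xi_i=0\}$ in $\Xi$, and put $K=\{i\in N\mid\xi_i|_L\neq0\}$. Then $\varnothing\neq K\subsetneq N$, and $L$ consists of the elements of $\Xi$ supported on $K$. Thus $\dim L=|K|-\rk(K\cup G)+\rk G$, while $\dim\Xi=|N|-n+\rk G$. It follows that
\[
\sum_{i\in N\setminus K}(1-u_i^0)-\codim L=e(K\cup G).
\]
Each component of $K\cup G$ either meets $K$ or is one of the $F_j$. There is at least one component of the first kind, and each of these has $e<0$ by Lemma \ref{lem:structure}(1).

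Suppose that $F_j$ is a component, and let $\bm\xi\in L$. Write $f_{\bm\xi}=\sum_k\pi_k(\bm\xi)$, viewing $\pi_k(\bm\xi)$ in the span of the forms in $F_k$. Then $\pi_j(\bm\xi)$ lies in the spans of both $F_j$ and $(K\cup G)\setminus F_j$, so it is zero. Therefore
\[
e(K\cup G)<\sum_{\pi_j|_L=0}e(F_j),
\]
which is the required inequality.

\vspace{0.3em}
\noindent\textit{Step 3: Continuation.}
Put $\bm u^\tau=(1-\tau)\bm u^0+\tau\bm u^1$ for $0\leq\re\tau\leq1$. By convexity of the exponential function, the integrand of $J(\bm u^\tau)$ is dominated by the sum of the integrands at $\bm u^0$ and $\bm u^1$. Hence $J(\bm u^\tau)$ is continuous on this strip and holomorphic in its interior. Every Gamma function in \eqref{eq:PhiJ} has positive argument at both $\bm u^0$ and $\bm u^1$; note that $u_i^0<1$ for $i\in N$, because $\{i\}$ is not heavy. The identity \eqref{eq:PhiJ} holds at $\bm u^\tau$ for real $\tau$ near $1$, since \eqref{eq:region} is an open condition. So it holds on the whole strip. At $\tau=0$ it gives $\Phi(\bm u^0)>0$, because $J(\bm u^0)>0$.
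\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
At $s=-n/d$, the first factor in \eqref{eq:factor} equals $\Phi(\bm u^0)\varphi(\bm0)$, and $\Phi(\bm u^0)>0$. The factor of a dense flat $F$ is $\Gamma(-e(F)+\bm a(F)(s+n/d))$. It has a simple pole if $e(F)\in\NN$, and is finite and nonzero otherwise. Its leading coefficient is positive if $e(F)\leq0$, and has sign $(-1)^{\lceil e(F)\rceil}$ if $e(F)\geq0$. Since $e(E)=0$, the theorem follows.
\end{proof}

\subsection{Vanishing for non-generic arrangements}

We will find zeros of $R$ near a point where several of its polar hyperplanes cross but the iterated residue vanishes. The following lemma supplies such a point.

\begin{lemma}\label{lem:matroid}
Suppose that $A$ is not generic. Then there are an independent set $B\subseteq E$ with $|B|<n$ and distinct $i,j\in B$ with the following properties. The set $B$ is not a flat. Each of $I=B\setminus\{i\}$ and $I=B\setminus\{j\}$ is a flat with $E/I$ connected.
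\end{lemma}

\begin{proof}
Call $k\in E$ \emph{good} if $E/\{k\}$ is connected, and \emph{bad} otherwise. A \emph{circuit} is a minimal dependent set, and a \emph{triangle} is a circuit of size $3$. We first find $P\subseteq E$ such that

(a) $P$ contains a circuit of size at most $n$;

(b) $P$ has at most one bad element;

(c) every triangle through a good element of $P$ lies in $P$.

\noindent If all elements are good, take $P=E$. Otherwise choose a bad element $p$ and a component $C$ of $E/\{p\}$, with $|C|$ minimal among all such choices. Put $P=C\cup\{p\}$ and $P'=E\setminus C$. Both sets have at least two elements, and their spans meet exactly in $\CC f_p$. Both are connected, since a component avoiding $p$ would be a component of $E$. In particular $P$ contains a circuit. As $\rk P<n$, (a) holds.

For $k\in C$, the form $f_k$ is not in the span of $P'$, so $P'$ stays connected in $E/\{k\}$. If $k$ were bad, $E/\{k\}$ would have a component inside $C\setminus\{k\}$, contrary to minimality. This proves (b). A triangle meeting both $C$ and $E\setminus P$ would put some $f_l$ with $l\neq p$ in both spans, which is impossible. This proves (c).

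Now use induction on $n$. Let $K$ be a smallest circuit in $P$, so that $3\leq|K|\leq n$. If $|K|=3$, take for $B$ two good elements of $K$. If $|K|>3$, choose a good $k\in K$. By (c), $k$ lies in no triangle, so the forms of $E/\{k\}$ are pairwise non-proportional. They define an essential indecomposable arrangement in dimension $n-1$. It is not generic, because $K\setminus\{k\}$ is dependent in it. Take the set given by induction, and add $k$ to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume (1). The dense flats are $E$ and the singletons. Let $-\alpha$ be a candidate, and put $\bm u=\alpha\bm a$. If some $u_i$ is an integer, apply Lemma \ref{lem:shift} to $\{i\}$. Otherwise $\bm u(E)=n+k$ with $k\in\NN$. We can choose $\bm m\in\NN^r$ with sum $k$ such that either $m_i\leq\lfloor u_i\rfloor$ for all $i$, or $m_i\geq\lfloor u_i\rfloor$ for all $i$. In the first case $\bm u-\bm m$ has positive entries, and $\Phi(\bm u-\bm m)>0$ by Proposition \ref{prop:pos}. In the second case its entries are less than $1$, and $\Phi(\bm u-\bm m)>0$ by Lemma \ref{lem:Phi}. Lemma \ref{lem:shift} gives (2).

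Clearly (2) implies (3). It remains to prove the last assertion of the theorem. Suppose that $A$ is not generic, and take $B,i,j$ from Lemma \ref{lem:matroid}. Fix a real test function $\varphi$ with $\varphi(\bm0)=1$, and put
\[
\Psi(\bm u)=(n-\bm u(E))\prod_{l\in B}(1-u_l)\,\langle T(\bm u),\varphi\rangle,\qquad H^B=\{\bm u\in H\mid u_l=1\text{ for }l\in B\}.
\]
On $H$ we have $\Psi=R\prod_{l\in B}(1-u_l)$.

\vspace{0.3em}
\noindent\textit{Claim 1: At a general point of $H^B$, the factor $\Gamma(\rk F-\bm u(F))$ is finite for every dense $F$ other than $E$ and the singletons in $B$. In particular $\Psi$ is holomorphic there.}

The function $\bm u(F)$ is constant on $H^B$ only if $F\subseteq B$ or $F\supseteq E\setminus B$. A dense flat inside $B$ is a singleton. If $E\setminus B\subseteq F\neq E$, then $\bm u(F)=n-\rk(E\setminus F)<\rk F$ by \eqref{eq:conn}.

\vspace{0.3em}
\noindent\textit{Claim 2: $\Psi$ vanishes on $H^B$. At a general point of $H^B$, the differential of $\Psi|_H$ is $\sum_{l\in B}c_l\,\dd u_l$ with $c_i\neq0$ and $c_j\neq0$.}

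On $\CC$, the measure $(1-v)|x|^{-2v}\dd x$ tends to $\pi\delta_0$ as $v\to1^-$. So for every independent set $I$ there is a constant $\kappa_I>0$ with
\begin{equation}\label{eq:res}
\Big(\prod_{l\in I}(1-u_l)\,\langle T(\bm u),\varphi\rangle\Big)\Big|_{u_l=1,\ l\in I}=\kappa_I\int_{W_I}\varphi\prod_{l\notin I}|f_l|^{-2u_l}.
\end{equation}
This holds first when $\re u_l\ll0$ for $l\notin I$, and then as an identity of meromorphic functions. For $I=B$ the right side is zero, because $B$ is not a flat. Hence $\Psi$ vanishes on $H^B$, and the differential of $\Psi|_H$ there is a combination of the $\dd u_l$ with $l\in B$.

Now take $I=B\setminus\{i\}$. The minor $E/I$ defines an essential indecomposable arrangement in $W_I$. Let $H'$ and $R'\not\equiv0$ be the objects attached to it by Lemma \ref{lem:Phi}. By \eqref{eq:res},
\[
\Psi(\bm u)=\kappa(\bm u)(1-u_i)R'(\bm u')\qquad\text{on }H\cap\{u_l=1\text{ for }l\in I\}.
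\]
Here $\bm u'$ is obtained by adding the exponents of forms that become proportional on $W_I$, and $\kappa$ is entire and nowhere zero. Since $B$ is not a flat, $f_i$ becomes proportional to some $f_k$ with $k\notin B$. So $\bm u\mapsto\bm u'$ maps $H^B$ onto $H'$, and $R'(\bm u')$ is finite and nonzero at a general point of $H^B$. This gives $c_i\neq0$. The same argument gives $c_j\neq0$.

\vspace{0.3em}
Since $|B|<n$, the points of $H^B$ with positive entries form a nonempty open subset of its real points. Choose one that is general in the sense of both claims. Near it, the real zeros of $\Psi|_H$ form a smooth real-analytic hypersurface of $H\cap\RR_{>0}^r$. By Claim 2 this hypersurface is tangent to none of the hyperplanes $u_l=1$, $l\in B$. So it has a nonempty open part on which $u_l\neq1$ for all $l\in B$. On that part $\Phi(\bm u)=0$, and $\Gamma(\rk F-\bm u(F))$ is finite for all dense $F\neq E$. If $\bm a$ is a positive multiple of such a $\bm u$, then \eqref{eq:factor} is holomorphic at $-n/d$ for every test function.
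\end{proof}

\subsection{A non-combinatorial example}

\begin{example}\label{ex:five}
For $0<t<1$, consider
\[
g_t=x^3\,y\,(y-tx)\,z\,(z+y-x),\qquad n=3,\ d=7.
\]
These arrangements all have the same intersection lattice. The dense flats are the singletons, $\{1,2,3\}$, and $E$. At $\bm u^0=\frac17(9,3,3,3,3)$, only $E$ among them has integer weight. By \eqref{eq:factor}, $-3/7$ is a pole of $Z_{g_t}$ if and only if $R(\bm u^0)\neq0$.

Lemma \ref{lem:dual} with $p=2$ and $q=1$, together with \eqref{eq:oint}, gives the classical formula
\begin{equation}\label{eq:beta}
\int_{\CC}|y|^{-2v}|y-1|^{-2w}\,\dd y=\pi\gamma(v)\gamma(w)\gamma(2-v-w).
\end{equation}
Set $x=1$ and integrate over $z$. In the region of convergence we obtain
\[
R(\bm u)=\pi^2\gamma(u_4)\gamma(u_5)\gamma(2-u_4-u_5)\,I_t(\bm u),
\]
where
\[
I_t(\bm u)=\lim_{\rho\to\infty}\Big(\int_{|y|<\rho}|y|^{-2u_2}|y-t|^{-2u_3}|y-1|^{2-2u_4-2u_5}\,\dd y-\frac{\pi\rho^{2u_1-2}}{u_1-1}\Big).
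\]
The mean of the integrand over a large circle is $|y|^{2u_1-4}(1+O(|y|^{-2}))$, uniformly in $t\in[0,1]$. So the limit continues $I_t$ analytically across $\re u_1=1$ to $\re u_1<2$, $u_1\neq1$. In particular the formula for $R$ holds at $\bm u^0$, where its Gamma factors are finite and nonzero.

Since $u_2^0+u_3^0<1$, the real function $t\mapsto I_t(\bm u^0)$ is continuous on $[0,1]$. The analytic continuation of \eqref{eq:beta} gives
\[
I_0(\bm u^0)=\pi\gamma(\tfrac67)\gamma(-\tfrac17)\gamma(\tfrac97)>0,\qquad I_1(\bm u^0)=\pi\gamma(\tfrac37)\gamma(\tfrac27)\gamma(\tfrac97)<0.
\]
Thus $-3/7$ is a pole of $Z_{g_t}$ for small $t>0$, but not for some $t_0\in(0,1)$.

The heavy flats here are $\{1\}\subset\{1,2,3\}$, so a single nested pair already defeats the conclusion of Theorem \ref{thm:heavy}. Moreover $d$ is prime and $3=r-2$, so the bound $j\geq r-1$ stated after Theorem \ref{thm:all} cannot be lowered, even among candidates.
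\end{example}

\end{document}
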